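# An elementary proof of the Ho–Peralta–Russo theorems on ternary weak amenability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ho, Peralta and Russo proved that commutative C\*-algebras are ternary weakly amenable, and that $K(H)$ and $B(H)$ are not unless $H$ is finite dimensional. We give a short proof using only textbook functional analysis. The same proof shows that every commutative JB\*-triple is ternary weakly amenable, where they obtained norm density of the inner derivations. It also settles the case of all complex rectangular Cartan factors.

## 1. Introduction

Spaces of operators carry the triple product $\{a,b,c\}=\frac12(ab^*c+cb^*a)$. For functions this is $a\bar bc$. A *subtriple* is a subspace closed under this product.

Let $E$ be a JB\*-triple. We identify a bounded conjugate-linear map $\delta:E\to E^*$ with the bounded form $\beta(a,x)=\delta(a)(x)$, which is conjugate-linear in $a$ and linear in $x$. In these terms the definitions of [1] read as follows. The form $\beta$ is a *derivation* if
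$$
\beta(\{a,b,c\},x)=\beta(a,\{b,c,x\})+\overline{\beta(b,\{a,x,c\})}+\beta(c,\{b,a,x\}). \tag{D}
$$
It is *inner* if it is a finite sum of forms
$$
I_{b,\varphi}(a,x)=\overline{\varphi\{b,x,a\}}-\varphi\{b,a,x\}\qquad(b\in E,\ \varphi\in E^*).
$$
The inner forms constitute a real vector space, and they are derivations by the Jordan identity. The triple $E$ is *ternary weakly amenable* if every derivation is inner. For real triples, all forms and functionals are real and the bars are omitted.

**Theorem.**

**(A)** *Every commutative real or complex JB\*-triple, and in particular every commutative real or complex C\*-algebra, is ternary weakly amenable. One term $I_{b,\varphi}$ suffices in the complex case, and two in the real case.*

**(B)** *Let $H,G$ be nonzero complex Hilbert spaces, and let $E$ be a closed subtriple with $K(H,G)\subseteq E\subseteq B(H,G)$. Then $E$ is ternary weakly amenable if and only if $H$ and $G$ are both finite dimensional.*

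**(C)** *If $X,Y$ are real Hilbert spaces with $0<\dim Y<\infty=\dim X$, then $B(X,Y)$ is not ternary weakly amenable.*

### Previous results

The following results are due to Ho, Peralta and Russo [1]; see also the survey [3].

- **Part (A) for C\*-algebras** [1, Proposition 3.11]. Their proof uses Johnson's theorem on Jordan derivations and Haagerup's theorem on weak amenability. In the nonunital case it also uses Cohen factorization and an extension to the bidual, obtained from a Grothendieck-type factorization.
- **Norm density of the inner derivations for commutative JB\*-triples** [1, Theorem 6.7]. Innerness is obtained there only under additional hypotheses.
- **Part (B) for $K(H)$ and $B(H)$** [1, §4]. In infinite dimensions their proof uses the Pearcy–Topping commutator theorem and, for $B(H)$, the decomposition of functionals into normal and singular parts. In finite dimensions it uses innerness theorems for Jordan structures.
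- **Part (C) and its complex analogue** [1, Theorem 5.6 and Corollary 5.7]. Rectangular factors of infinite rank are left open in [1, Problem 5.13].

Pluta and Russo [2] extended the commutator method to derivations of von Neumann algebras into their preduals. I know of no proofs of the results above that are simpler than those in [1].

### What is new

The main contribution is the proof, which uses none of the tools just listed and no lemma of [1]. The positive results come from one substitution in (D). The negative part of (B) comes from evaluating a form on matrix units. Beyond textbook analysis, we cite only the representation theorems that identify an abstract commutative triple with a space of functions.

To my knowledge, two conclusions are also new: innerness for all commutative JB\*-triples, and the infinite-rank rectangular case of (B). The latter answers [1, Problem 5.13] negatively for complex factors.

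Some ideas are borrowed. The trace obstruction, the formula in the unital commutative case, and the example in (C) come from [1]. Differentiating a bounded unitary orbit is a classical device, familiar from proofs of Fuglede's theorem. The orthogonal projection in §4.2 imitates the Killing-form proof that derivations of semisimple Lie algebras are inner.

## 2. One substitution

Let $E$ be complex. For $u\in E$ and a form $\beta$, put
$$
T_ux=\{u,u,x\},\qquad (\partial_u\beta)(a,x)=i\beta(T_ua,x)-i\beta(a,T_ux).
$$

**Lemma 1.** *Let $\beta$ be a derivation. Then every $\partial_u\beta$ is inner. If $\partial_u\beta=0$ for all $u$, then*
$$
\beta(a,T_ux)=\beta(u,\{u,a,x\})=I_{u,-\frac12\beta(u,\cdot)}(a,x). \tag{1}
$$

*Proof.* Substituting $(u,u,a)$ for $(a,b,c)$ in (D) gives
$$
\beta(T_ua,x)-\beta(a,T_ux)=\beta(u,\{u,a,x\})+\overline{\beta(u,\{u,x,a\})}. \tag{2}
$$
Multiplying by $i$, we get $\partial_u\beta=I_{u,-i\beta(u,\cdot)}$.

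Now suppose that all $\partial_u\beta$ vanish. The sesquilinear form
$$
(v,w)\mapsto\beta(\{v,w,c\},x)-\beta(c,\{w,v,x\})
$$
vanishes for $v=w$, so it vanishes identically by polarization. Taking $v=a$ and $w=c=u$ gives $\beta(u,\{u,a,x\})=\beta(T_ua,x)=\beta(a,T_ux)$. The second equality in (1) holds because the right side of (2) is zero. ∎

## 3. Proof of (A)

Every commutative complex JB\*-triple is isometrically isomorphic to a closed subtriple $E$ of some $C_0(\Lambda)$, with $\Lambda$ locally compact Hausdorff [4, §1]. For C\*-algebras this is Gelfand's theorem, and $E=C_0(\Lambda)$. After deleting a closed set from $\Lambda$, we may assume that the functions in $E$ have no common zero. Note that $T_u$ is multiplication by $|u|^2$.

Let $\beta$ be a derivation on $E$.

### 3.1. All $\partial_u\beta$ vanish

Fix $u,a,x\in E$. For real $t$, the functions $a_t=e^{-it|u|^2}a$ and $x_t=e^{-it|u|^2}x$ lie in $E$, by the exponential series for $T_u$. The value of an inner form at $(a,x)$ depends only on the function $\bar ax$, and $\bar a_tx_t=\bar ax$. Since $\partial_u\beta$ is inner,
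$$
\frac{d}{dt}\beta(a_t,x_t)=(\partial_u\beta)(a_t,x_t)=(\partial_u\beta)(a,x).
$$
The function $t\mapsto\beta(a_t,x_t)$ is bounded, so this constant derivative is zero. Hence (1) holds.

If $E$ is a unital C\*-algebra, taking $u=1$ in (1) already finishes the proof.

### 3.2. A substitute for the unit

**Lemma 2.** *Let $\nu$ be a finite positive Radon measure on $\Lambda$. There are $u_n$ in the unit ball of $E$ with $|u_n|\to1$ $\nu$-almost everywhere, and there is $b\in E$ with $1/|b|\in L^1(\nu)$.*

*Proof.* The open sets $\{a\ne0\}$, $a\in E$, cover $\Lambda$, and $\nu$ is carried by a $\sigma$-compact set. So some sequence $(a_k)$ in the unit ball of $E$ has no common zero outside a null set. For almost every $\lambda$, the power series $\sum_k t^ka_k(\lambda)$ is then nonzero and has only countably many zeros $t\in(0,1)$. By Fubini's theorem there is $t\in(0,1)$ such that $c=\sum_kt^ka_k\in E$ is nonzero almost everywhere.

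Choose positive $\varepsilon_n\downarrow0$ with $\nu\{|c|<\varepsilon_n\}\le4^{-n}$, and put
$$
u_n=\frac{c}{\max(|c|,\varepsilon_n)},\qquad b=\sum_{n\ge1}2^{-n}u_n .
$$
Each $u_n$ lies in $E$, being a uniform limit of functions $p(|c|^2)c$ with $p$ a polynomial. Clearly $|u_n|\le1$, and $|u_n|\to1$ wherever $c\ne0$.

All the $u_n$ have the same argument as $c$, so $|b|\ge2^{-n}$ wherever $|c|\ge\varepsilon_n$. Thus $\nu\{1/|b|>2^n\}\le4^{-n}$, and $1/|b|$ is integrable. ∎

### 3.3. The derivation is inner

Consider a finite sum $f=\sum_k\bar a_kx_k$ with $a_k,x_k\in E$. By (1), every $u$ in the unit ball of $E$ satisfies
$$
\Big|\sum_k\beta(a_k,|u|^2x_k)\Big|=|\beta(u,uf)|\le\|\beta\|\,\|f\|_\infty .
$$
By the Hahn–Banach and Riesz theorems, each $\beta(a_k,\cdot)$ is integration against a complex Radon measure $\nu_k$. Take $u=u_n$ from Lemma 2, applied to $\sum_k|\nu_k|$. Dominated convergence gives
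$$
\Big|\sum_k\beta(a_k,x_k)\Big|\le\|\beta\|\,\|f\|_\infty .
$$
So $f\mapsto\sum_k\beta(a_k,x_k)$ is a well-defined bounded linear functional on a subspace of $C_0(\Lambda)$. Hence there is a complex Radon measure $\mu$ with
$$
\beta(a,x)=\int\bar ax\,d\mu\qquad(a,x\in E).
$$

Now take $u_n$ and $b$ from Lemma 2, applied to $|\mu|$. By (1), the forms $\beta(a,|u_n|^2x)$ are inner, and they converge pointwise to $\beta$. Every inner form satisfies $\overline{I(x,a)}=-I(a,x)$, so $\beta$ does too. Since $1/|b|$ is integrable,
$$
\varphi(y)=-\frac12\int\frac yb\,d\mu
$$
defines an element of $E^*$. Finally,
$$
I_{b,\varphi}(a,x)=\overline{\varphi(b\bar xa)}-\varphi(b\bar ax)
=-\tfrac12\overline{\beta(x,a)}+\tfrac12\beta(a,x)=\beta(a,x).
$$

### 3.4. Real scalars

Let $E_0$ be a commutative real JB\*-triple. Its complexification $E=E_0\oplus iE_0$ is a JB\*-triple on which the conjugation is isometric [5, Proposition 2.2]. It is commutative, because the identities defining commutativity extend from $E_0$.

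Extend a derivation $\beta$ on $E_0$ sesquilinearly to $E$. Every term of (D) is conjugate-linear in $a,c$ and linear in $b,x$, so the extension is a derivation. It therefore equals some $I_{b_1+ib_2,\varphi}$ with $b_1,b_2\in E_0$. Restricting to $E_0$ and taking real parts gives
$$
\beta=I_{b_1,\operatorname{Re}\varphi}+I_{b_2,-\operatorname{Im}\varphi}.
$$
This proves (A). ∎

## 4. Proofs of (B) and (C)

Inner products are linear in the first variable, and $\eta\otimes\xi$ denotes the operator $\langle\cdot,\xi\rangle\eta$.

Both counterexamples are bounded forms of the type
$$
\beta(a,x)=\psi(a^*x),\qquad\text{where $\psi$ is linear and }\ \overline{\psi(y)}=-\psi(y^*). \tag{3}
$$
Such a form is a derivation. Indeed, twice the right side of (D) is
$$
\psi(a^*bc^*x+a^*xc^*b)-\psi(c^*xa^*b+a^*xc^*b)+\psi(c^*ba^*x+c^*xa^*b).
$$
This equals $\psi(a^*bc^*x+c^*ba^*x)$, which is twice the left side.

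### 4.1. Part (B) in infinite dimensions

Transposition preserves the triple product, so we may assume that $G$ is infinite dimensional. Choose orthonormal bases $(\eta_m)$ of $G$ and $(\xi_n)$ of $H$, not necessarily countable. Let $p_m,q_n$ be the corresponding rank-one projections, and put $e_{mn}=\eta_m\otimes\xi_n$.

We claim that every inner form $\beta$ satisfies
$$
\beta(e_{mn},e_{mn})=r_m+s_n,\qquad \sum_mr_m=\sum_ns_n, \tag{4}
$$
for some absolutely summable families $(r_m)$ and $(s_n)$.

It suffices to treat $I_{b,\varphi}$, for which
$$
I_{b,\varphi}(e_{mn},e_{mn})=-i\operatorname{Im}\varphi(p_mb)-i\operatorname{Im}\varphi(bq_n).
$$
On compact operators, $\varphi=\operatorname{Tr}(t\,\cdot)$ for some trace-class $t:G\to H$. Thus the numbers $\varphi(p_mb)$ are the diagonal entries of $bt$, and the numbers $\varphi(bq_n)$ are those of $tb$. The claim follows from $\operatorname{Tr}(bt)=\operatorname{Tr}(tb)$.

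Now fix an index $n_0$, and take $\psi(y)=i\langle y\xi_{n_0},\xi_{n_0}\rangle$ in (3). Then $\beta(e_{mn},e_{mn})$ is $i$ for $n=n_0$ and is $0$ otherwise. If (4) held, $(r_m)$ would be a constant summable family on an infinite set, hence zero. This would give $\sum_n s_n=i\neq0=\sum_m r_m$. So $\beta$ is not inner.

### 4.2. Part (B) in finite dimensions

Let $E$ be the space of $k\times l$ complex matrices, with the Hilbert–Schmidt inner product. Each $T_u$ is self-adjoint. Identify forms with operators $S$ on $E$ by $\beta(a,x)=\langle Sx,a\rangle$. Then $\partial_u$ becomes $S\mapsto i(T_uS-ST_u)$, which is skew-adjoint for the real inner product $(S,S')=\operatorname{Re}\operatorname{Tr}(S^*S')$.

Let $\beta$ be a derivation. After subtracting an inner form, we may assume that it is orthogonal to all inner forms. By Lemma 1, applied twice, $\partial_u^2\beta$ is inner. Therefore
$$
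(\partial_u\beta,\partial_u\beta)=-(\beta,\partial_u^2\beta)=0
$$
for every $u$, and (1) holds. As $u$ runs over the matrix units, $\sum_uT_u=\frac{k+l}2\,\mathrm{id}$. Summing (1) over these $u$ shows that $\beta$ is inner. This proves (B). ∎

### 4.3. Part (C)

Choose an orthonormal sequence $\xi_1,\eta_1,\xi_2,\eta_2,\dots$ in $X$. Define a skew-adjoint operator $J$ by $J\xi_n=\eta_n$, $J\eta_n=-\xi_n$, and $J=0$ on the orthogonal complement. The form $\beta(a,x)=\operatorname{Tr}(Ja^*x)$ has norm at most $\dim Y$ and is of type (3), so it is a derivation.

Fix a unit vector $y\in Y$, and put $a_n=y\otimes\xi_n$ and $x_n=y\otimes\eta_n$. Then $\beta(a_n,x_n)=1$ for all $n$. On the other hand, $a_nx_n^*=x_na_n^*=0$, so
$$
|I_{b,\varphi}(a_n,x_n)|=\tfrac12|\varphi(bx_n^*a_n-ba_n^*x_n)|
\le\tfrac12\|\varphi\|\big(\|b\eta_n\|+\|b\xi_n\|\big).
$$
This tends to zero because $b$ has finite rank. Hence $\beta$ is not inner. ∎

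## 5. A remark on the extra hypothesis in [1]

Let $\Lambda$ be a principal circle bundle, and let $E$ consist of the functions in $C_0(\Lambda)$ with $a(z\lambda)=za(\lambda)$ for $|z|=1$. In [1, Corollary 6.8], innerness is proved under the hypothesis that every circle-invariant function in $C_0(\Lambda)$ is a finite sum $\sum_j a_j\bar b_j$ with $a_j,b_j\in E$. The authors ask whether this always holds.

It does not, so (A) cannot be deduced from that corollary. Let $\Lambda$ be the disjoint union of the spheres $S^{2k+1}\subset\mathbb C^{k+1}$, $k\ge1$, and let $f=1/k$ on $S^{2k+1}$. If $f=\sum_{j=1}^ka_j\bar b_j$, then $(a_1,\dots,a_k):S^{2k+1}\to\mathbb R^{2k}$ is an odd continuous map without zeros. This contradicts the Borsuk–Ulam theorem.
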